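\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ex}{\mathbf e}

\begin{document}

\title{A Sharp Law for Digit Discarding in a Delay Equation Random Number Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self and Mackey built a random number generator (RNG) by integrating a delay differential equation (DDE) with $N$ Euler steps per delay and discarding the first $m$ digits of each mapped sample. They found that one run, with one parameter value and one seed, passed a battery of tests. Here we prove randomness properties of that generator for all parameter values. With a random seed and a fixed time horizon, any $d$ outputs are almost independent and uniform once $m$ exceeds $(d-1)\log_{10}N+O(1)$, and this threshold is sharp. As $m\to\infty$, every finite battery treats the output as it treats truly random digits. The same threshold governs serial tests on a single run of unlimited length in finite precision, provided the solution does not stall. A periodic drive of any nonzero amplitude removes this proviso. The relation that Self and Mackey conjectured between $m$ and the maximal Lyapunov exponent is neither necessary nor sufficient.
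\end{abstract}

\maketitle

\begin{quotation}
The trailing digits of a chaotic signal often pass statistical tests, and this is usually credited to the chaos. For a delay equation we show that the credit belongs to the absence of linear relations among nearby and distant samples, and we determine how many leading digits have to go.
\end{quotation}

\section{Introduction}

A test battery examines one finite stretch of one stream. It says nothing about other seeds, other tests or later outputs, and for this reason the standard RNGs come with theorems as well as test reports. To our knowledge no such theorem has been available for the generator of Self and Mackey,\cite{SM} which is based on the equation
\begin{equation}\label{dde}
\frac{dv}{dt}=-\gamma v+\sin\bigl(\mu v(t-1)\bigr),\qquad \mu=2\pi\beta,
\end{equation}
with a constant history $v=\phi$ on $[-1,0]$ as the seed. Those authors showed that it passes BigCrush\cite{TestU01} for one pair $(\beta,\phi)$. They left open what happens for other pairs and longer runs, and how the number of discarded digits is related to the sampling interval.

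This paper addresses these questions by proof. Section \ref{history} recalls what is known for other generators. Section \ref{solutions} establishes the properties of the solutions that we need. Section \ref{generator} treats a random seed and contains the sharp law for the discarded digits. Section \ref{long} treats runs of unlimited length and the role of the Lyapunov exponent. Section \ref{bench} compares the guarantees with earlier ones.

The results are asymptotic, and their constants come from compactness arguments. They do not certify the particular choice $N=1000$, $m=8$, and we report no computations.

\section{A Short History of Provable Randomness}\label{history}

\subsection{Linear generators}

Most proofs about RNGs rest on linearity. Marsaglia\cite{Marsaglia} showed that congruential generators place their tuples on few hyperplanes. The Mersenne twister\cite{MT} is equidistributed in 623 dimensions over its full period. Among chaotic generators, Falcioni \emph{et al.}\cite{Falcioni} proved that suitable linear maps of a $D$-dimensional torus make any $D$ outputs independent, and Barash\cite{Barash} proved equidistribution for discretized toral maps. Almost $d$-wise independence from a short seed, the standard used below, is due to Naor and Naor.\cite{Naor}

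\subsection{Trailing digits}

That the trailing digits of a random variable with a density are nearly uniform goes back to Poincar\'e.\cite{Poincare} Rates are given by Herbst, M{\o}ller and Svane.\cite{Herbst} Our samples depend on a single seed, so they lie on a curve and have no joint density. Dilates of a fixed nondegenerate curve are known to equidistribute on a torus,\cite{Randol,Kra} and Theorem \ref{seed}(a) uses this principle. The work here is to prove nondegeneracy, and to do so uniformly as the sampling times merge.

Van der Corput's method was applied to the pseudorandomness of explicit sequences by Mauduit, Rivat and S\'ark\"ozy\cite{MRS} for powers, and by Madritsch, Rivat and Tichy\cite{MRT} for Hardy fields. We apply it to a signal for which there is no formula.

\subsection{Delay systems}

Digit discarding is standard in laser RNGs,\cite{Reidler} and Hart \emph{et al.}\cite{Hart} have stressed that post-processing cannot create entropy. Lei and Mackey\cite{LM} studied the statistics of equation \eqref{dde} numerically. Chaos has been proved for some other delay equations, for example with piecewise constant feedback\cite{HM} and recently for the Mackey--Glass equation.\cite{HLM} We neither assume nor prove that equation \eqref{dde} is chaotic.

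\section{Solutions of the Delay Equation}\label{solutions}

\subsection{The Euler scheme}

Fix $\beta,\gamma>0$. Let $N>\gamma$ and $m\ge0$ be integers, and put $h=1/N$ and $M=10^m$. Consider
\begin{equation}\label{euler}
x_{n+1}=(1-\gamma h)x_n+h\sin(\mu x_{n-N})+\alpha h\sin(nh)+\varepsilon_n ,\qquad n\ge0 .
\end{equation}
The $\varepsilon_n$ are rounding errors. The fixed number $\alpha$ is the amplitude of an optional drive, and $\alpha=0$ in the generator of Self and Mackey.

We write $v_n(\phi)$ for the solution with $\alpha=0$, $\varepsilon_n=0$ and constant history $\phi$, and $v(t,\phi)$ for the solution of equation \eqref{dde}. Both are entire functions of $\phi$. If $|v_n|\le B$ on one delay interval, then $|v_n|\le B+\cosh(\mu B)$ on the next. So $v_n(\phi)$ is bounded independently of $N$ for $nh\le T$ and $\phi$ in any complex disc. The usual convergence proof for Euler's method then gives $v_n(\phi)-v(nh,\phi)\to0$ uniformly there as $N\to\infty$.

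A \emph{computed orbit} is a real solution of equation \eqref{euler} with any history in $[-1,1]$ and any errors $|\varepsilon_n|\le h^2/M$. By induction it is bounded by $R=1+(2+|\alpha|)/\gamma$.

The largest difference between two real orbits grows by a factor of at most $1+\mu h$ per step, plus the new error. Hence we may \emph{restart} a computed orbit, by setting $\varepsilon_n=0$ from some index on, and change it by only $O(h/M)$ during a bounded number of delays.

\subsection{Smoothness}

In the first lemma the $x_n$ are real numbers, or bounded holomorphic functions of $\phi$ on a disc with the supremum norm.

\begin{lemma}\label{smooth}
Let $K\ge1$, $T>K$ and $N\ge K$ be integers. Suppose that $x_n$, $-N\le n\le TN$, solves equation \eqref{euler} with $\varepsilon_n=0$ and any phase of the drive, and that $\|x_n\|\le B$. Then there is a function $V$ on $[K,T]$ with $V(nh)=x_n$ whose $C^K$ norm is bounded in terms of $K,B,\alpha,\beta,\gamma$ alone.
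\end{lemma}

\begin{proof}
Write $\nabla y_n=y_{n+1}-y_n$, and call a sequence $j$-regular if $\nabla^ry_n=O(h^r)$ for $0\le r\le j$. Samples of a function bounded in $C^j$ are $j$-regular. The converse is classical,\cite{deBoor} and we recall the argument for $j\ge1$.

Let $\pi_n$ be the polynomial of degree less than $j$ that interpolates $y$ at the indices $n,\dots,n+j-1$, or at the last $j$ indices if these are out of range. By Newton's formula its derivatives are $O(1)$ on $[nh,(n+1)h]$. The difference $\pi_{n+1}-\pi_n$ is either zero, or vanishes at the $j-1$ shared nodes and equals $\nabla^jy_n$ at the next. Its $r$th derivative is therefore $O(h^{j-r})$ on that interval. Choose a smooth $\chi$ equal to $0$ near $0$ and to $1$ near $1$. The functions $\pi_n+\chi(t/h-n)(\pi_{n+1}-\pi_n)$ join to form an interpolant bounded in $C^j$.

It follows that $\sin(\mu y_n)$ is $j$-regular whenever $y_n$ is. If $x_n$ is $j$-regular for $n\ge jN$, equation \eqref{euler} shows that $\nabla x_n/h$ is $j$-regular for $n\ge(j+1)N$, so $x_n$ is $(j+1)$-regular there. Induction from $j=0$ completes the proof.
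\end{proof}

We shall use the fact that a uniformly convergent sequence that is bounded in $C^K$ converges in $C^{K-1}$.

Let $\A$ be the set of functions $w:\mathbb R\to[-R,R]$ that satisfy, for some $\theta$,
\begin{equation}\label{entire}
w'(t)=-\gamma w(t)+\sin(\mu w(t-1))+\alpha\sin(t+\theta).
\end{equation}
Derivatives of each order are uniformly bounded on $\A$. Thus $\A$ is compact under locally uniform convergence of all derivatives.

Every $w\in\A$ is real analytic, as in Nussbaum.\cite{Nussbaum} Indeed, $t\mapsto(w(t+j))_{j\in\mathbb Z}$ is a $C^1$ curve in $\ell^\infty(\mathbb Z)$ because $w''$ is bounded. By equation \eqref{entire} it solves an ordinary differential equation in that space with an analytic right side.

\subsection{Dependence on the history function}

Fix any $\sigma>0$, and put $c=1/(\sqrt2\sigma)$ and $g(x)=\operatorname{erf}(cx)$. The next lemma is the source of the independence. We prove it by continuing $\phi$ far outside the range used for seeds, where friction separates the different times.

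\begin{lemma}\label{indep}
No nontrivial finite linear combination of the functions in either of the following families is constant in $\phi$:
\begin{enumerate}
\item[(a)] $g(v_n(\phi))$, for fixed $N$ and $n\ge0$;
\item[(b)] $\partial_t^r\,g(v(t,\phi))|_{t=\tau}$, for integers $r\ge0$ and real $\tau>r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\to+\infty$. Since the sine is bounded, $v(t,\phi)=\phi e^{-\gamma t}+O(1)$ and $\partial_tv=-\gamma v+O(1)$ for $t>0$. Differentiating equation \eqref{dde} gives, by induction, $\partial_t^rv=O(\phi^r)$ for $r\ge1$ and $t>r-1$.

For $j\ge1$ we have $|g^{(j)}(x)|\asymp x^{j-1}e^{-c^2x^2}$ as $x\to\infty$. For $r\ge1$ the chain rule gives
\[
\partial_t^rg(v)=g^{(r)}(v)(\partial_tv)^r+\sum_{1\le j<r}g^{(j)}(v)\,O(\phi^r),
\]
and the first term dominates. Also $1-g(x)\asymp x^{-1}e^{-c^2x^2}$. So for every $r\ge0$,
\begin{equation}\label{tails}
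\bigl|\partial_t^r(1-g(v))\bigr|_{t=\tau}\asymp\phi^{2r-1}e^{-c^2v(\tau,\phi)^2},
\qquad v(\tau,\phi)^2=e^{-2\gamma\tau}\phi^2+O(\phi).
\end{equation}
Up to an additive constant, a combination of the family (b) is a combination of the functions $\partial_t^r(1-g(v))|_{t=\tau}$. Among the terms present, take the largest $\tau$ and then the largest $r$. By equation \eqref{tails} this term dominates all others. The combination therefore tends to zero but is nonzero for large $\phi$, so it is not constant.

For (a) use the same argument with $r=0$ and $v_n=(1-\gamma h)^n\phi+O(1)$.
\end{proof}

\section{The Generator}\label{generator}

\subsection{Mapping to random numbers}

With $\{\cdot\}$ denoting the fractional part, the outputs are
\begin{equation}\label{output}
u_n=\{M\,|g(x_n)|\}.
\end{equation}
Thus $m$ digits of $\operatorname{erf}(|x_n|/\sqrt2\sigma)$ are discarded. The \emph{$k$-digit output} is $\lfloor10^ku_n\rfloor$. Self and Mackey take $\gamma=1$, $N=1000$, $m=8$ and $k=5$, use every second index, and concatenate the outputs in pairs.

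The discrepancy of a random vector $U\in[0,1)^d$ is
\[
\D(U)=\sup_Q|\Pr(U\in Q)-\operatorname{vol}Q|,
\]
where $Q$ runs over boxes with sides parallel to the axes. It vanishes exactly when the coordinates are independent and uniform. Write $\ex(x)=e^{2\pi ix}$ and $|q|=\max_j|q_j|$. By the Erd\H{o}s--Tur\'an--Koksma inequality,\cite{DT} for $H\ge2$,
\begin{equation}\label{etk}
\D(U)\le C_d\Bigl(\frac1H+(\log H)^d\max_{q\in\mathbb Z^d,\ 0<|q|\le H}|\Ex\,\ex(q\cdot U)|\Bigr).
\end{equation}
If $U'$ is always within $\delta$ of $U$ modulo $1$, then enlarging and shrinking boxes on the torus gives
\begin{equation}\label{perturb}
\D(U')\le C_d(\D(U)+\delta).
\end{equation}

\subsection{Sampling interval}

When sampling times are close, a sum $\sum q_jf(t_j)$ can be small through cancellation. We now measure this loss.

For a compact interval $W$, let $\mathcal L(W)$ be the set of functionals
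\[
\Lambda f=\sum_{r=0}^{d-1}b_r\,f[\tau_1,\dots,\tau_{r+1}],\qquad \tau_j\in W,\quad\max_r|b_r|=1 .
\]
The brackets are divided differences, and the nodes may coincide. The parameters $(b,\tau)$ range over a compact set. By the Hermite--Genocchi formula, $\Lambda f$ is jointly continuous in them and in $f\in C^{d-1}(W)$.

Each $\Lambda$ is a combination of derivatives of order less than $d$ at the nodes. This combination is nontrivial, because $\Lambda$ takes the value $b_r$ on $\prod_{i\le r}(t-\tau_i)$.

\begin{lemma}\label{newton}
Let $n_1,\dots,n_d$ be distinct integers with $n_jh\in W$, and let $q\in\mathbb Z^d\setminus\{0\}$. Put
\[
p_r=\sum_jq_j\prod_{i=1}^r(n_j-n_i),\qquad S=\max_{0\le r<d}|p_r|h^r .
\]
Then $S\ge h^{d-1}$, and the functional $\Lambda_qf=S^{-1}\sum_jq_jf(n_jh)$ belongs to $\mathcal L(W)$, with $b_r=p_rh^r/S$.
\end{lemma}

\begin{proof}
Newton's formula gives $\sum_jq_jf(n_jh)=\sum_rp_rh^rf[n_1h,\dots,n_{r+1}h]$. If $j$ is the last index with $q_j\ne0$, then $p_{j-1}=q_j\prod_{i<j}(n_j-n_i)$ is a nonzero integer.
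\end{proof}

We also collect some standard estimates.

\begin{lemma}\label{osc}
Let $1\le J\le K$. Suppose that a real function $G$ on a compact interval satisfies
\begin{equation}\label{type}
\|G\|_{C^{K+1}}\le C_0,\qquad \max_{J\le j\le K}|G^{(j)}|\ge c_0>0\ \text{ everywhere}.
\end{equation}
Then the following hold, with constants depending only on $K$, $C_0$, $c_0$ and the interval.
\begin{enumerate}
\item[(a)] $G$ has $O(1)$ zeros.
\item[(b)] For $r\le J$ and $0<y<\min(1,c_0/2)$, the set $\{|G^{(r)}|<y\}$ consists of $O(1)$ intervals of total length $O(y^{1/K})$.
\item[(c)] For $Z\ge1$, the integral of $\ex(ZG)$ over any subinterval is $O(Z^{-1/K})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the interval into $O(1)$ pieces, on each of which $|G^{(j)}|\ge c_0/2$ for one $j\in[J,K]$. Rolle's theorem gives (a) and the number of intervals in (b). On a piece, the set in (b) is empty if $j=r$. Otherwise it has length $O(y^{1/(j-r)})$ by the sublevel set estimate.\cite{CCW} Van der Corput's lemma\cite{Stein} bounds the integral in (c) by $O(Z^{-1/j})$ if $j\ge2$. If $j=1$, integrate by parts and use the bound on $G''$.
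\end{proof}

\subsection{Digits discarded}

\begin{theorem}\label{seed}
Let $\beta,\gamma,\sigma>0$ be arbitrary. Let $\phi$ be uniform on an interval $I\subset[-1,1]$, let $x_n=v_n(\phi)$, and put $U=(u_{n_1},\dots,u_{n_d})$.
\begin{enumerate}
\item[(a)] For each $N>\gamma$ and all distinct $n_1,\dots,n_d\ge0$ there are $C,\kappa>0$ with $\D(U)\le C\,10^{-\kappa m}$ for every $m$.
\item[(b)] For integers $T>d\ge1$ there are $C,\kappa>0$, depending only on $\beta,\gamma,\sigma,I,d,T$, such that
\begin{equation}\label{main}
\D(U)\le C\left(\frac{N^{d-1}}{10^m}\right)^{\kappa}
\end{equation}
for every $N>\gamma$, every $m$ and all distinct $n_1,\dots,n_d\in[dN,TN]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $I$ closed and $X=M/N^{d-1}$ large. Let $\mathcal G$ be the family of functions
\[
G(\phi)=S^{-1}\sum_jq_j\,g(v_{n_j}(\phi)),
\]
with $S$ as in Lemma \ref{newton}. In case (a) only $q\ne0$ varies. In case (b) $N$ and the indices vary too.

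\emph{Step 1. Every sequence in $\mathcal G$ has a subsequence that converges on all discs to a nonconstant entire function.}

Suppose first that $N$ is bounded along the sequence. We may then take $N$ and the indices to be fixed. Since $S$ is a norm of $q$, a subsequence of $q/S$ has a nonzero limit, and Lemma \ref{indep}(a) applies.

Otherwise we may assume that $N\to\infty$ and $\Lambda_q\to\Lambda\in\mathcal L([d,T])$. On any disc, Lemma \ref{smooth} with $K=d$ gives interpolants $V$ of $v_n$ that are bounded in $C^d$. They converge to $v$ uniformly, hence in $C^{d-1}$. So $G=\Lambda_q(g\circ V)$ converges uniformly on the disc to $\Lambda\,g(v(\cdot,\phi))$. This is nonconstant by Lemma \ref{indep}(b).

\emph{Step 2. Condition \eqref{type} holds on $I$ with $J=1$, uniformly over $\mathcal G$.}

Step 1 and Cauchy's estimates bound the derivatives of each order. If the lower bound failed for all $K$ and $c_0$, there would be $G_\nu\in\mathcal G$ and $\phi_\nu\in I$ with $|G_\nu^{(j)}(\phi_\nu)|<1/\nu$ for $1\le j\le\nu$. All derivatives of a limit function would then vanish at one point, contradicting Step 1.

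\emph{Step 3. Fourier coefficients.}

Taking unit vectors for $q$, Lemma \ref{osc}(a) shows that each $v_{n_j}$ has $O(1)$ zeros in $I$. Between these zeros the absolute value in equation \eqref{output} only changes the signs of some $q_j$. Hence, for any $q\ne0$, we can split $I$ into $O(1)$ intervals on each of which
\[
q\cdot U\equiv MS\,G(\phi)\pmod 1,\qquad G\in\mathcal G,\quad MS\ge X .
\]
Lemma \ref{osc}(c) gives $|\Ex\,\ex(q\cdot U)|\le CX^{-1/K}$ for all $q\neq0$. Equation \eqref{etk} with $H=\lfloor X\rfloor$ proves the theorem with $\kappa=1/(2K)$.
\end{proof}

The power $N^{d-1}$ cannot be reduced. Below it the generator has Marsaglia's defect, whatever the seed.

\begin{proposition}\label{lower}
For $d\ge2$ and $s\ge1$ there are $c_1>0$ and a box $Q\subset[0,1)^d$ of positive volume with the following property. If $10^m\le c_1N^{d-1}$, then $(u_n,u_{n+s},\dots,u_{n+(d-1)s})\notin Q$ for every computed orbit and every $n\ge dN$.
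\end{proposition}

\begin{proof}
A small $c_1$ forces $N$ to be large. Restart the orbit at $n-dN$ and apply Lemma \ref{smooth} with $K=d$. The difference of order $d-1$ and step $sh$ of $g\circ V$ is $O(h^{d-1})$. Hence, for some choice of signs,
\[
\sum_{j=0}^{d-1}\pm\binom{d-1}{j}u_{n+js}\equiv O(Mh^{d-1}+h)\pmod1 .
\]
The points at which one of these finitely many linear forms is an integer form a closed null set. Choose a closed box $Q$ disjoint from it, and then take $c_1$ small.
\end{proof}

Theorem \ref{seed}(b) and Proposition \ref{lower} together give the law announced in the abstract. Fix $d\ge2$ and a tolerance $0<\delta<\operatorname{vol}Q$. The least $m$ for which $\D(U)\le\delta$ for all $d$-tuples of distinct indices in $[dN,TN]$ is
\begin{equation}\label{law}
m=(d-1)\log_{10}N+O(1).
\end{equation}
The parameters $\beta$, $\gamma$ and $\sigma$ affect only the bounded term.

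\subsection{Statistical tests of randomness}

The law of $d$ outputs of $k$ digits is within $10^{kd}\D(U)$ of the uniform law in total variation. We may take for $d$ in Theorem \ref{seed}(a) the total number of outputs that a battery reads.

\begin{corollary}\label{battery}
Fix $\beta,\gamma,\sigma,N,I$ and any battery of tests that reads a prescribed finite set of $k$-digit outputs. In exact arithmetic, the proportion of seeds that it rejects differs by $O(10^{-\kappa m})$ from its rejection probability for truly random digits, for some $\kappa>0$.
\end{corollary}

Part (b) gives a statement about a finite algorithm with a short seed.

\begin{corollary}\label{finite}
Given $T>d$ and $B>0$, there is $A$ such that the following holds for large $N$. Let $\alpha=0$, $m=\lceil A\log_{10}N\rceil$ and $k\le B\log_{10}N$. Let the seed be a uniformly random decimal fraction with $2m$ digits. Compute each step, and each value of $g$, with error at most $10^{-2m}$. Then any $d$ of the $k$-digit outputs with indices in $[dN,TN]$ are within $N^{-B}$ of independent and uniform in total variation.
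\end{corollary}

\begin{proof}
Regard the seed as the truncation of a uniform $\phi\in[0,1]$. The computed outputs are within $O(NM\,10^{-2m})=O(N^{1-A})$ of the exact ones modulo $1$. By equations \eqref{perturb} and \eqref{main}, the distance in question is at most $CN^{Bd}(N^{-\kappa(A-d+1)}+N^{1-A})$. Take $A$ large.
\end{proof}

Thus $O(\log N)$ random digits produce at least $N$ numbers that are almost $d$-wise independent at all lags, including the delay.

\section{Runs of Unlimited Length}\label{long}

\subsection{A problem with generation}

Self and Mackey expected other seeds, and other $\beta>20$, to serve as well as the pair they tested. For long runs this can fail.

Let $\gamma=1$ and $\beta=j+\frac14$ with $j$ a positive integer, for instance $\beta=32.25$. Then $\sin(\mu(1+z))=\cos\mu z$, so $z_n=v_n-1$ satisfies
\[
|z_{n+1}|\le(1-h)|z_n|+\tfrac12h\mu^2z_{n-N}^2 .
\]
If $1-\mu^{-2}\le\phi<1$, induction gives $|z_n|\le\mu^{-2}$. The last term is then at most $\frac12h|z_{n-N}|$, so $z_n\to0$ and the outputs converge modulo $1$. A theorem valid for all times must exclude such stalling.

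\subsection{Serial tests on a single run}

Fix positive integers $d,s,L,A$. Take a computed orbit, an index $n_0$ and lags $0\le\ell_1<\dots<\ell_d$. Let $U=(u_{n+\ell_1},\dots,u_{n+\ell_d})$, where $n$ is uniform among the indices $n_0,n_0+s,\dots$ below $n_0+N$. Then $\D(U)$ is the empirical discrepancy of one window of the run. Nothing about the seed is random here.

\begin{theorem}\label{run}
Consider any one of the following cases.
\begin{enumerate}
\item[(i)] $\alpha\ne0$ and $\ell_d\le L$.
\item[(ii)] $\alpha=0$, $\ell_d\le L$, and the values $x_{n_0},\dots,x_{n_0+N}$ have range at least a fixed $\rho>0$.
\item[(iii)] $\alpha=0$, $\ell_d\le LN$, and $\max_{0\le i\le N}|x_{n_0+i}-w(ih)|\le\delta$ for some $w\in\mathcal K$. Here $\mathcal K\subset\A$ is a fixed compact set containing no almost periodic function.
\end{enumerate}
There are positive constants $C,\kappa,t_0$, and $\delta$ in case (iii), independent of $N$, $m$, $n_0$, the lags and the computed orbit, such that
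\begin{equation}\label{serial}
\D(U)\le C\left(\frac{N^{d-1}}{10^m}+\frac1N\right)^\kappa
\end{equation}
whenever $10^m\le N^A$ and $n_0\ge t_0N$.
\end{theorem}

\begin{proof}
Put $X=M/N^{d-1}$, $Y=\min(X,N)$ and $J=A+2$. We may assume that $Y$ is large. We estimate the Fourier coefficients with $0<|q|\le Y^{1/2}$. Let $\Lambda_q$ and $S$ be given by Lemma \ref{newton} for the nodes $\ell_jh\in[0,L]$.

\emph{Step 1. The limiting phases.}

In the three cases, let $\mathcal W$ be respectively $\A$, the set of $w\in\A$ with range at least $\rho$ on $[0,1]$, and $\mathcal K$. This set is compact and contains no constant function.

In case (iii) let $\mathcal L_0=\mathcal L([0,L])$. In cases (i) and (ii) let $\mathcal L_0$ consist of the functionals $f\mapsto\pm f^{(r)}(0)/r!$ with $r<d$. In every case the limit points of $\Lambda_q$ as $N\to\infty$ lie in $\mathcal L_0$. For (i) and (ii) this holds because the nodes tend to $0$ and the integers $p_r$ are $O(N^{1/2})$, so that the first nonzero $p_rh^r$ dominates.

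For $w\in\mathcal W$ and $\Lambda\in\mathcal L_0$, put $f=g\circ w$ and $G_{w,\Lambda}(t)=\Lambda f(t+\cdot)$. This function is bounded and analytic on $\mathbb R$. We claim that it is not constant.

In cases (i) and (ii), constancy would make $f$ a bounded polynomial, and hence $w$ a constant. In case (iii), the distributional Fourier transform of $f$ would be supported on the real zeros of the nonzero entire function $\omega\mapsto\omega\Lambda(e^{i\omega\cdot})$. By Loomis's theorem,\cite{Loomis} a bounded uniformly continuous function with countable spectrum is almost periodic. So $w=g^{-1}\circ f$ would be almost periodic. This proves the claim.

Being bounded, $G_{w,\Lambda}$ is therefore not a polynomial. The compactness argument of Step 2 in Theorem \ref{seed} gives $K\ge J$ and $c_0>0$ with
\begin{equation}\label{limtype}
\max_{J\le j\le K}|G^{(j)}_{w,\Lambda}(t)|\ge2c_0\qquad(w\in\mathcal W,\ \Lambda\in\mathcal L_0,\ 0\le t\le1).
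\end{equation}

\emph{Step 2. Passage to computed orbits.}

Take $t_0\ge K+d$ and restart the orbit at $n_0-(K+d)N$. This moves $U$ by $O(h)$ modulo $1$, which is harmless by equation \eqref{perturb}. Lemma \ref{smooth} gives a function $V$ on $[0,L+1]$, bounded in $C^{K+d}$, such that $V(ih)$ is the restarted orbit at index $n_0+i$. Put
\[
G(t)=\Lambda_q\,(g\circ V)(t+\cdot),\qquad 0\le t\le1 .
\]
This function is bounded in $C^{K+1}$. We claim that it satisfies condition \eqref{type} when $N$ and $t_0$ are large and $\delta$ is small.

If not, take counterexamples with $N\to\infty$, $n_0/N\to\infty$ and $\delta\to0$. The polygons through the points $(ih,x_{n_0+i})$, $i\ge-n_0$, are uniformly bounded and Lipschitz, and their domains exhaust $\mathbb R$. Along a subsequence they converge locally uniformly to some $w$, while $n_0h$ converges modulo $2\pi$ and $\Lambda_q\to\Lambda\in\mathcal L_0$. Summing equation \eqref{euler} and using $\varepsilon_n/h\to0$ shows that $w\in\A$.

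Moreover $w\in\mathcal W$. In case (ii) the bound on the range passes to the limit. In case (iii), $w$ agrees on $[0,1]$ with a member of $\mathcal K$, and so equals it by analyticity. Finally $V\to w$ uniformly, hence in $C^{K+d-1}$, so $G\to G_{w,\Lambda}$ in $C^K$. This contradicts equation \eqref{limtype}.

\emph{Step 3. Exponential sums.}

As before, unit vectors $q$ and Lemma \ref{osc}(a) show that the functions $V(t+\ell_jh)$ have $O(1)$ zeros in $[0,1]$. It thus suffices to bound
\[
\Sigma=\frac1N\sum_i\ex\bigl(Z\,G(ish)\bigr),\qquad Z=MS,
\]
where $ish$ ranges over a subinterval of $[0,1]$. Since $h^{d-1}\le S=O(N^{1/2})$, we have $X\le Z\le N^{A+1}$. Let $r\ge2$ be the least integer with $Z\le N^{r-1/2}$. Then $r\le J$. Put $P=2^{r-1}$.

Van der Corput's derivative test\cite{Titchmarsh} states that if $z\le|F^{(r)}|\le Bz$ on an interval of length $l\ge1$, then the sum of $\ex(F(i))$ over its integers is
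\[
O\bigl(B^{2/P}\,l\,z^{1/(2P-2)}+l^{1-2/P}z^{-1/(2P-2)}\bigr).
\]
Remove the set $\{|G^{(r)}|<y\}$ using Lemma \ref{osc}(b). On the $O(1)$ remaining intervals apply the test with $z=yZ(sh)^r$ and $B=O(1/y)$. This gives
\[
|\Sigma|\le C\Bigl(y^{1/K}+\frac1N\Bigr)+\frac Cy\Bigl[(Zh^r)^{1/(2P-2)}+N^{-2/P}(Zh^r)^{-1/(2P-2)}\Bigr].
\]
The first term in the square bracket is at most $N^{-1/(4P)}$, because $Zh^r\le N^{-1/2}$. If $r=2$, the second term equals $Z^{-1/2}\le X^{-1/2}$. If $r\ge3$, then $Zh^r>N^{-3/2}$ and $P\ge4$, so the second term is at most $N^{-1/P}$.

The bracket is thus $O(Y^{-\eta})$ with $\eta=2^{-J-1}$. Choosing $y=Y^{-\eta/2}$ gives $\Sigma=O(Y^{-\eta/(2K)})$. Equation \eqref{etk} with $H=\lfloor Y^{1/2}\rfloor$ completes the proof.
\end{proof}

The discrepancy of a union of windows is at most the average of their discrepancies. With a drive of any nonzero amplitude, equation \eqref{serial} therefore holds for every seed and for arbitrarily many consecutive windows, with a precision of $O(\log N)$ digits. Without the drive one adds the fraction of windows whose range is below $\rho$, which can be monitored during the run. Proposition \ref{lower} shows that the factor $N^{d-1}$ is again sharp.

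\subsection{A fixed sampling rate}

For exact solutions there is also a result with a fixed sampling interval $\Delta$, covering all dimensions at once.

\begin{theorem}\label{ergodic}
Let $\alpha=0$, and let $\nu$ be a probability measure on $\A$ that is invariant and ergodic under time translation and is not concentrated on an equilibrium. For all but countably many $\Delta>0$, the following holds for $\nu$-almost every $w$. For each $d$ and $m$, the consecutive $d$-tuples of the sequence $\{10^m|g(w(n\Delta))|\}$ have a limiting distribution on the torus. For each $d$, this distribution tends to the uniform one as $m\to\infty$.
\end{theorem}

\begin{proof}
Translation by $\Delta$ is ergodic for all but countably many $\Delta$.\cite{PS} By Birkhoff's theorem the limiting distributions exist. By invariance their Fourier coefficients are
\[
\int\!\!\int_0^1\ex\Bigl(M\sum_jq_j|g(w(t+j\Delta))|\Bigr)\,dt\,d\nu(w).
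\]
Almost every $w$ is nonconstant and analytic, so it has finitely many zeros on bounded intervals. By Lemma \ref{osc}(c) and dominated convergence, it suffices to show for each integer vector $q\ne0$ that $\sum_jq_jg(w(t+j\Delta))$ is almost surely nonconstant in $t$.

If this fails, ergodicity makes that sum almost surely constant. The spectral measure of the stationary process $(g\circ w)'$ is then carried by the countable set of zeros of $\sum_jq_je^{ij\omega\Delta}$. This measure is nonzero. It has no atom at $0$, since it is $\omega^2$ times the spectral measure of $g\circ w$. So it has an atom $\omega\ne0$ for which $e^{i\omega\Delta}$ is algebraic. There are countably many atoms, and each excludes countably many $\Delta$.
\end{proof}

\subsection{Lyapunov exponent}

Self and Mackey suggested that random output requires
\begin{equation}\label{guess}
e^{\lambda\Delta}-1>10^{-m},
\end{equation}
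where $\lambda$ is the maximal Lyapunov exponent and $\Delta=sh$.

This condition is not necessary. Theorem \ref{seed} and Corollary \ref{battery} hold when $\mu<\gamma$, where all solutions contract and $\lambda<0$. So does Theorem \ref{run}(i), for unlimited runs. Theorem \ref{ergodic} applies to any nonconstant periodic orbit.

It is not sufficient either. For fixed $\lambda>0$ it is satisfied with $m=\log_{10}N+O(1)$, which is the case $d=2$ of equation \eqref{law}. For such $m$ and large $N$, Proposition \ref{lower} shows that consecutive triples miss a whole box.

Expansion does limit the number of digits \emph{kept}, if one asks that arbitrarily long strings be fully independent. This is the familiar entropy bound,\cite{Falcioni,Hart} and here it has an elementary form.

\begin{proposition}\label{count}
Let $\lambda_0\ge0$ satisfy $(\lambda_0+\gamma)e^{\lambda_0}\ge\mu$. As $\phi$ ranges over $[-1,1]$, the $k$-digit outputs of $v_s,v_{2s},\dots,v_{ns}$ form at most $C\,10^{m+k}(2e^{\lambda_0\Delta})^n$ different strings.
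\end{proposition}

\begin{proof}
We have $1-\gamma h+\mu he^{-\lambda_0}\le1+\lambda_0h\le e^{\lambda_0h}$. Induction in equation \eqref{euler} gives $|\partial_\phi v_j|\le e^{\lambda_0(jh+1)}$ for $j\ge-N$. So $[-1,1]$ splits into $C\,10^{m+k}e^{\lambda_0n\Delta}$ intervals on which each $10^{m+k}|g(v_{js})|$, $j\le n$, varies by at most $1$. On such an interval each output takes at most two values.
\end{proof}

For the tested values $\gamma=1$, $\beta=32.1357941$ and $\Delta=0.002$, one may take $\lambda_0=3.75$. Then $2e^{\lambda_0\Delta}<2.02$, whereas there are $10^{kn}$ possible strings. Hence $m$ in Corollary \ref{battery} must be allowed to depend on the battery.

\section{Benchmarking}\label{bench}

We compare guarantees, not running times.

The evidence in Ref.~\onlinecite{SM} concerns one battery, one parameter value and one seed. Corollary \ref{battery} covers every finite battery and every parameter value, for large $m$. Theorem \ref{run} covers every seed and every sufficiently late window that has not stalled, and it allows for rounding.

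The equidistribution theorem for the Mersenne twister\cite{MT} is exact, but it refers to the full period. Equation \eqref{serial} is approximate, but it holds on each window of $N$ steps.

The toral maps of Falcioni \emph{et al.}\cite{Falcioni} give exact independence of order $D$, with no time limit, from $D$ random real numbers. They cannot exceed that order: the Cayley--Hamilton theorem gives an integer relation among $D+1$ consecutive outputs, and the relation survives digit discarding. The delay equation reaches every order from one real seed, approximately and over a fixed horizon.

We do not claim greater efficiency than algebraic constructions such as Ref.~\onlinecite{Naor}. The Euler scheme stores $N+1$ numbers, and the generator is no faster than before.

\section{Conclusion and Further Work}

Each additional order of independence in the delay equation generator costs $\log_{10}N+O(1)$ discarded digits, whatever the Lyapunov exponent. The same cost appears in serial tests on runs of unlimited length. There the only further obstruction is stalling, which a weak drive prevents.

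Three questions remain. Explicit constants would show how large $d$ can be at $N=1000$ and $m=8$. The constants in Theorem \ref{seed}(b) depend on $T$, as they must when there is a stable equilibrium, and it would be useful to know for which $\beta$ they stay bounded. Finally, our proofs use analyticity, so they do not cover the square-wave feedback that Self and Mackey also proposed.

\begin{thebibliography}{99}
\bibitem{SM} J. Self and M. C. Mackey, ``Random numbers from a delay equation,'' J. Nonlinear Sci. (2016), doi:10.1007/s00332-016-9306-9; arXiv:1512.07303.
\bibitem{TestU01} P. L'Ecuyer and R. Simard, ACM Trans. Math. Softw. \textbf{33}, 22 (2007).
\bibitem{Marsaglia} G. Marsaglia, Proc. Natl. Acad. Sci. USA \textbf{61}, 25 (1968).
\bibitem{MT} M. Matsumoto and T. Nishimura, ACM Trans. Model. Comput. Simul. \textbf{8}, 3 (1998).
\bibitem{Falcioni} M. Falcioni, L. Palatella, S. Pigolotti and A. Vulpiani, Phys. Rev. E \textbf{72}, 016220 (2005); arXiv:nlin/0503035.
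\bibitem{Barash} L. Yu. Barash, ``Applying dissipative dynamical systems to pseudorandom number generation,'' arXiv:1008.4874.
\bibitem{Naor} J. Naor and M. Naor, SIAM J. Comput. \textbf{22}, 838 (1993).
\bibitem{Poincare} H. Poincar\'e, \emph{Calcul des probabilit\'es}, 2nd ed. (Gauthier-Villars, 1912).
\bibitem{Herbst} I. W. Herbst, J. M{\o}ller and A. M. Svane, ``How many digits are needed?'' arXiv:2307.06685.
\bibitem{Randol} B. Randol, Trans. Amer. Math. Soc. \textbf{285}, 855 (1984).
\bibitem{Kra} B. Kra, N. A. Shah and W. Sun, J. London Math. Soc. \textbf{98}, 708 (2018).
\bibitem{MRS} C. Mauduit, J. Rivat and A. S\'ark\"ozy, Illinois J. Math. \textbf{46}, 185 (2002).
\bibitem{MRT} M. G. Madritsch, J. Rivat and R. F. Tichy, ``On finite pseudorandom binary sequences: functions from a Hardy field,'' arXiv:2312.08333.
\bibitem{Reidler} I. Reidler, Y. Aviad, M. Rosenbluh and I. Kanter, Phys. Rev. Lett. \textbf{103}, 024102 (2009).
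\bibitem{Hart} J. D. Hart \emph{et al.}, APL Photonics \textbf{2}, 090901 (2017).
\bibitem{LM} J. Lei and M. C. Mackey, Phys. Rev. E \textbf{84}, 041105 (2011).
\bibitem{HM} U. an der Heiden and M. C. Mackey, J. Math. Biol. \textbf{16}, 75 (1982).
\bibitem{HLM} O. H\'enot, J.-P. Lessard and J. D. Mireles James, ``The Mackey--Glass equation is chaotic,'' arXiv:2612.30419.
\bibitem{deBoor} C. de Boor, J. Approx. Theory \textbf{13}, 105 (1975).
\bibitem{Nussbaum} R. D. Nussbaum, Michigan Math. J. \textbf{20}, 249 (1973).
\bibitem{DT} M. Drmota and R. F. Tichy, \emph{Sequences, Discrepancies and Applications} (Springer, 1997), Theorem 1.21. The form for a general law follows by applying it to large independent samples.
\bibitem{CCW} A. Carbery, M. Christ and J. Wright, J. Amer. Math. Soc. \textbf{12}, 981 (1999), Section 2.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chapter VIII, Section 1.
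\bibitem{Loomis} L. H. Loomis, Ann. of Math. \textbf{72}, 362 (1960).
\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed. (Oxford University Press, 1986), Theorems 5.9, 5.11 and 5.13.
\bibitem{PS} C. Pugh and M. Shub, Compositio Math. \textbf{23}, 115 (1971).
\end{thebibliography}

\end{document}
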